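# Fluids with identical relaxation parameters of all orders and different adiabatic speeds of sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the adiabatic speed of sound $c_s$ is not a function of the frequency sum rules, even when all their orders are used. We construct smooth pair potentials for which the static structure factor and all frequency moments of the longitudinal current spectrum coincide, at $k\to0$ and at any given finite set of wave numbers, while $c_s$ runs over an interval. Hence no closure built from these data, of any order, gives the continuum limit of fluids in general. The result is unconditional at low density. At higher density it assumes the absence of a phase transition and a nondegeneracy condition.

## I. Introduction

In a study of liquid Ga, Khusnutdinoff *et al.* [1] obtained the longitudinal current spectrum $C^L(k,\omega)$ from a continued fraction whose only inputs are the relaxation parameters $\Delta_j(k)$. Bryk, Mryglod and Ruocco [2] showed that this three-parameter expression violates the continuity equation, with $C^L(k,0)\propto k^{-2}$, and misses the dispersion law $\omega=c_sk$. An Erratum [3] replaced it by the four-parameter fraction for density correlations of Ref. [4]. A second Comment [5] showed that the new formula gives the isothermal speed $c_T$. Both Comments traced the failure to the absence of energy fluctuations.

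These were tests of two particular formulas, and they leave open whether a higher order or a better closure would succeed. Sum-rule theories remain in wide use [6–8]. It has been argued that the spectrum at a given $k$ is a functional of the $\Delta_j(k)$ [7], and that hydrodynamic parameters follow from their small-$k$ behavior [4]. The argument has some force, since the higher $\Delta_j$ contain ever more many-body information.

Two known facts point the other way, but neither decides the matter. The high-frequency speed $c_\infty$ diverges in the hard-sphere limit while $c_s$ stays finite [9,10]. This does not exclude a cancellation between moments of different orders. Different positive spectra can also share all their moments [11], but such spectra need not belong to any fluid.

The question is therefore whether *any* rule can obtain $c_s$ from the complete set of relaxation parameters. We answer it in the negative by constructing actual pair potentials with the same data and different $c_s$. The mechanism is that the moment of order $2j$ responds to the square of the $j$th derivative of the potential, whereas thermodynamics responds only to the Boltzmann factor. The next Section defines the model and isolates that derivative in every sum rule. We then construct the fluids and discuss the consequences. The last Section concludes.

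## II. Details of the model and static correlators

We set the atomic mass and $k_BT$ equal to one and denote the number density by $n$. The reference potential $u(r)$ is smooth for $r>0$ and vanishes for $r\ge r_c$. Near the origin it exceeds a positive multiple of $r^{-p}$ with $p>3$, and each of its derivatives is bounded by a power of $1/r$. A smoothly truncated Lennard-Jones potential is an example.

Fix an interval $I=[r_-,r_+]$ with $0<r_-<r_c<r_+$, on which $u$ is not identically zero. A *perturbation* is a smooth function $w$ that vanishes outside $I$. We write $\phi=u+w$ and
$$\|w\|_j=\sum_{i=1}^{j}\int|w^{(i)}(r)|\,dr .$$
This norm increases with $j$ and bounds $|w|,\dots,|w^{(j-1)}|$.

Write the $s$-particle densities as $\rho_s=n^sy_s\exp[-\sum_{a<b}\phi(r_{ab})]$, so that the pair distribution is $g=y_2e^{-\phi}$. We call the fluid *regular* if there is $\delta_0>0$ such that, for $\|w\|_1<\delta_0$ and fixed $n$ and $T$, it has a homogeneous isotropic thermodynamic limit with two properties:

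**(a)** Each $y_s$ and the derivative $y_2'$ are bounded, and $y_2$ has a positive lower bound on $I$, all uniformly in $w$.

**(b)** $S(k)$, $c_s^2$ and $y_s$ (in the supremum norm) are continuous in $w$ for the norm $\|\cdot\|_1$. They are analytic on every finite-dimensional space of perturbations.

These conditions express the absence of a phase transition, and they hold at low density. Indeed, the potentials $u+w$ with complex $|w|\le1$ have a common stability constant and a common bound on $\int|e^{-\phi}-1|\,d^3r$. For small activity $\zeta$, the Mayer series for the pressure, for $\rho_s$ and for $S(k)$ then converge uniformly in $w$ and in nearby complex temperatures, with $|\rho_s|\le(\mathrm{const}\cdot\zeta)^s$ [12,13]. Their sums, and $\zeta(n)$, are therefore analytic and continuous in $w$. The statements about $y_s$ follow from the Mayer–Montroll equation
$$y_s(\mathbf x_1,\dots,\mathbf x_s)=\Big(\frac\zeta n\Big)^s\sum_{m\ge0}\frac1{m!}\int\rho_m(\mathbf x'_1,\dots,\mathbf x'_m)\prod_{b=1}^mF(\mathbf x_b')\,d\mathbf x'_b, \tag{1}$$
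where $F(\mathbf x')=\exp[-\sum_a\phi(|\mathbf x_a-\mathbf x'|)]-1$. The integrals of $|F|$ and $|\nabla_{\mathbf x_1}F|$ are bounded uniformly for $\|w\|_1<1$, and $y_2=1+O(n)$.

Take the wave vector along $z$. The current $J=\sum_ap_a^ze^{\mathrm ikz_a}$ obeys $\dot J=\mathrm ikX_1$, with
$$X_1=\sum_a(p_a^z)^2e^{\mathrm ikz_a}-\sum_{a<b}\phi'(r_{ab})\,e^z_{ab}D_{ab},\qquad D_{ab}=\int_{z_b}^{z_a}e^{\mathrm ikz}dz ,$$
and $\mathbf e_{ab}=(\mathbf x_a-\mathbf x_b)/r_{ab}$. Put $X_{j+1}=\dot X_j$. With $C^L$ normalized to unit area, the sum rules are
$$\int\omega^{2j}C^L(k,\omega)\,d\omega=k^2\mu_j(k),\qquad \mu_j(k)=\frac{\langle|X_j|^2\rangle}{N},\qquad j\ge1 . \tag{2}$$
Values at $k=0$ mean the limit $k\to0$. In particular $\mu_1(0)=c_\infty^2$ and $S(0)=c_T^{-2}$.

The relaxation parameters of the current fraction are rational functions of the moments (2). Since $\omega^2S(k,\omega)=k^2C^L(k,\omega)$, those of the density fraction require in addition only $S(k)$.

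Define $\Psi=(1-\cos kz)/k^2$ and
$$\chi(k,r)=r^2\int d\Omega\,(e^z)^2\,\Psi=4\pi\sum_{i\ge1}\frac{(-1)^{i-1}k^{2i-2}r^{2i+2}}{(2i)!\,(2i+3)} . \tag{3}$$
Let $\xi$ be a centered Gaussian variable of variance 2, and let $\kappa_j=\langle\xi^{2j-2}\rangle$.

**Lemma 1.** *For a regular fluid and every $j\ge1$,*
$$\mu_j(k)=n\kappa_j\int_0^\infty g(r)\chi(k,r)\,[\phi^{(j)}(r)]^2dr+\mathcal E_j(k). \tag{4}$$
*For any $K$ and $B$, the remainder $\mathcal E_j$ is bounded uniformly over $0\le k\le K$, $\|w\|_1<\delta_0$ and $\|w\|_j\le B$. Moreover, $\mu_j(k)$ is continuous in $w$ for the norm $\|\cdot\|_{j+1}$ and analytic on finite-dimensional spaces of perturbations.*

*Proof.* For $j=1$ the standard sum rule [14] is $\mu_1=3+n\int g\,\Psi\,\partial_z^2\phi\,d^3r$. One integration by parts gives (4) with
$$\mathcal E_1=3-n\int e^{-\phi}\,\partial_z\phi\;\partial_z(y_2\Psi)\,d^3r ,$$
which is bounded by (a).

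Let $j\ge2$. By induction, $X_j$ is a finite combination of sums over groups of distinct particles. Each term is a product of three factors:

- a monomial in the momenta of the group;
- derivatives of $\phi(r_{ab})$, on pairs that form a connected graph on the group;
- $e^{\mathrm ikz_a}$, $D_{ab}$ or a derivative of these, which is bounded because $\phi$ has finite range.

The highest radial derivative is $\phi^{(j)}$. It arises only when every time derivative acts on $\phi'$ through the relative motion of its pair:
$$X_j=-\sum_{a<b}\phi^{(j)}(r_{ab})\,\xi_{ab}^{\,j-1}e_{ab}^zD_{ab}+(\text{terms with derivatives of order}<j). \tag{5}$$
Here $\xi_{ab}=(\mathbf p_a-\mathbf p_b)\cdot\mathbf e_{ab}$ is distributed as $\xi$.

Denoting the average over momenta by a bar, we split
$$\langle|X_j|^2\rangle=\langle|X_j-\overline{X_j}|^2\rangle+\langle|\overline{X_j}|^2\rangle . \tag{6}$$
Momenta of different particles are independent. Thus only groups sharing a particle contribute to the first term.

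For even $j$ the second term vanishes, because $X_j$ is odd in the momenta. For odd $j\ge3$, let $\alpha,\beta$ label all Cartesian coordinates, let $U$ be the potential energy, and put $V_\alpha=\overline{\partial X_{j-1}/\partial p_\alpha}$. Gaussian integration by parts gives $\overline{X_j}=\sum_\alpha(\partial_\alpha-\partial_\alpha U)V_\alpha$. Two integrations by parts in the positions then give the Bochner-type identity (cf. [15])
$$\langle|\overline{X_j}|^2\rangle=\sum_{\alpha\beta}\big\langle\partial_\alpha V_\beta\,\partial_\beta V_\alpha^*+V_\alpha\,(\partial_\alpha\partial_\beta U)\,V^*_\beta\big\rangle . \tag{7}$$
Since $V_\alpha$ involves only groups containing the particle of $\alpha$, the graphs in (7) are again connected.

Hence $\mu_j$ is a finite sum of integrals of the $\rho_s$ over connected graphs, with no derivative of order above $j$. This form passes to the thermodynamic limit and is smooth in $k$, including $k=0$. Together with (b), it gives the stated continuity and analyticity, as does the explicit formula for $j=1$.

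Each term contains $\phi^{(j)}$ at most twice. We first collect the terms in which it occurs twice on the same pair. By (5), the first part of (6) contributes $[\phi^{(j)}]^2(e^z)^2|D|^2$ times the variance of $\xi^{j-1}$.

In (7), the part of $\partial_\alpha V_\beta$ containing $\phi^{(j)}(r_{ab})$ is
$$-\tfrac12\langle\xi^{j-1}\rangle\,\phi^{(j)}e^zD\;\hat e_\alpha\hat e_\beta ,$$
where $\hat e=(\mathbf e_{ab},-\mathbf e_{ab})$. Here we used $(j-2)\langle\xi^{j-3}\rangle=\frac12\langle\xi^{j-1}\rangle$. Since $|\hat e|^2=2$, Eq. (7) contributes the same expression times $\langle\xi^{j-1}\rangle^2$. The two coefficients add up to $\kappa_j$. With $|D|^2=2\Psi$, the sum over pairs is the first term of (4).

In every other term, $\phi^{(j)}$ occurs at most once on any pair, and on at most two pairs. Choose a spanning tree of the graph that contains these pairs, and integrate along its edges. The Boltzmann factors in $\rho_s$ remove the singularities at $r=0$, and $y_s$ is bounded. The lower derivatives of $w$ are bounded by $B$, and $w^{(j)}$ enters only through $\int|w^{(j)}|\,dr\le B$. This bounds $\mathcal E_j$. ∎

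## III. Results and discussion

The zero-frequency test of Ref. [2] extends at once to any order. If the current fraction is closed at order $q$ by a memory function $M_q$, then
$$C^L(k,0)=\frac1\pi\,\frac{\Delta_2\Delta_4\cdots}{\Delta_1\Delta_3\cdots}\,[M_q(k,0)]^{(-1)^q}.$$
Only $\Delta_1$ vanishes as $k\to0$ [2]. Every closure with a finite nonzero limit of $M_q(k,0)$ therefore has the $k^{-2}$ divergence.

This test cannot exclude singular closures, since the fraction is an identity when $M_q$ is exact. To exclude all closures, we show that the sum rules can be changed while the thermodynamics is held fixed.

Fix wave numbers $0=k_0<k_1<\dots<k_M$. The functions $r\mapsto\chi(k_l,r)$ are linearly independent on $I$. Indeed, by (3) a relation with coefficients $\lambda_l$ implies $\sum_l\lambda_lk_l^{2i-2}=0$ for all $i\ge1$, which is a Vandermonde system. We can therefore choose distinct radii $R_0,\dots,R_M$ inside $I$ for which the matrix $\Lambda_{lm}=\chi(k_l,R_m)$ is invertible. The vector
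$$\nu_j=(n\kappa_j)^{-1}\Lambda^{-1}\big(\mu_j(k_0),\dots,\mu_j(k_M)\big)^{\mathsf T}$$
carries the same information as the $j$th sum rule at these wave numbers.

The next lemma prescribes all $\nu_j$ above some order $q\ge0$, while controlling $d$ other quantities $\Gamma$. Let $Q=[-\theta_0,\theta_0]^d$. Let $w_\theta$, $\theta\in Q$, be a continuous family in a finite-dimensional space of perturbations, with $\|w_\theta\|_1<\delta_0$. Suppose that $\Gamma(w)\in\mathbb R^d$ is continuous for the norm $\|\cdot\|_{q+1}$ and that
$$\Gamma(w_\theta)=\Gamma^0+\theta .$$
We allow $d=0$, meaning a single perturbation and no $\Gamma$.

**Lemma 2.** *Let $\varepsilon>0$. For $j=q+1,q+2,\dots$ in turn there is a threshold $H_j$, depending only on the earlier choices, after which one may choose any compact box $T_j\subset[H_j,\infty)^{M+1}$. For all $\tau\in\frac12Q$ and $t_j\in T_j$ there is then a perturbation $w=w_\theta+f$ with $\|f\|_{q+1}\le\varepsilon$ and*
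$$\Gamma(w)=\Gamma^0+\tau,\qquad\nu_j(w)=t_j\quad\text{for all }j>q .$$
*If the process is stopped at a finite order, $f$ lies in a finite-dimensional space independent of $\tau$ and the $t_j$.*

*Proof.* Since $Q$ is compact, we can decrease $\varepsilon\le1$ so that $\|f\|_{q+1}\le\varepsilon$ implies two things for all $\theta$. First, $\|w_\theta+f\|_1<\delta_0$. Second, each component of $\Gamma(w_\theta+f)-\Gamma(w_\theta)$ is at most $\theta_0/2$ in modulus.

We add bumps of rapidly decreasing width, as in the proof of Borel's lemma on Taylor series. Let $h_j$ be smooth and supported in $[-1,1]$, with $\int[h_j^{(j)}]^2=1$. Set
$$f=\sum_{j>q}f_j,\qquad f_j(r)=\eta_j^{\,j-1/2}\sum_{m=0}^M\sqrt{A_{jm}}\;h_j\Big(\frac{r-R_m}{\eta_j}\Big),\qquad0\le A_{jm}\le\bar A_j . \tag{8}$$
For small $\eta_j$ we have $\|f_j\|_j=O(\sqrt{\bar A_j\eta_j})$, although $\int[f_j^{(j)}]^2$ does not shrink with $\eta_j$. Once $\bar A_j$ is fixed, we take $\eta_j$ so small that the $M+1$ bumps have disjoint supports in $I$ and
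$$\bar A_j\eta_j\le1,\qquad\|f_j\|_j\le2^{-j}\varepsilon . \tag{9}$$
The series (8) then converges in every norm, uniformly in the amplitudes. Its sum is smooth, and $\|f\|_{q+1}\le\varepsilon$.

Fix $j$ and write $w=\tilde w+f_j$. By (9), the bumps of higher order contribute at most 1 to $\|\tilde w\|_{j+1}$. Thus $\|\tilde w\|_{j+1}\le B_j$, where $B_j$ depends only on the choices made at orders below $j$. Also $\|w\|_j\le B_j+1$.

Now apply (4), with $\phi^{(j)}=(u+\tilde w)^{(j)}+f_j^{(j)}$. The remainder and the contribution of $[(u+\tilde w)^{(j)}]^2$ are bounded in terms of $B_j$. So is the cross term, because $\int|f_j^{(j)}|\le1$. What is left is
$$n\kappa_j\sum_mA_{jm}\int g(R_m+\eta_jx)\,\chi(k_l,R_m+\eta_jx)\,[h_j^{(j)}(x)]^2dx .$$
Replacing $\chi$ here by $\Lambda_{lm}$ causes an error of order $\bar A_j\eta_j\le1$. Multiplying by $(n\kappa_j\Lambda)^{-1}$, we obtain
$$\nu_{jm}=G_{jm}A_{jm}+E_{jm},\qquad G_{jm}=\int g(R_m+\eta_jx)[h_j^{(j)}(x)]^2dx,\qquad|E_{jm}|\le H_j . \tag{10}$$
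The constant $H_j$ depends on $B_j$, but not on $\bar A_j$, on $\eta_j$ or on later choices obeying (9). By (a), $G_{jm}\ge g_-$ for a fixed $g_->0$.

The choices can therefore be made in the order $H_j$, $T_j$, $\bar A_j$, $\eta_j$. We take $\bar A_j=(\bar t_j+H_j)/g_-$, where $\bar t_j$ is the largest coordinate occurring in $T_j$.

Consider the map
$$\theta\mapsto\tau-[\Gamma(w)-\Gamma(w_\theta)],\qquad A_{jm}\mapsto\frac{t_{jm}-E_{jm}}{G_{jm}} . \tag{11}$$
It sends $Q\times\prod_j[0,\bar A_j]^{M+1}$ into itself. This set is convex, and compact in the product topology. The map is continuous by Lemma 1, property (b) and the uniform convergence of (8).

By the Schauder–Tychonoff theorem, a continuous map of a compact convex subset of a locally convex space into itself has a fixed point. At a fixed point of (11) we have $\Gamma(w)=\Gamma^0+\tau$ and $\nu_j=t_j$. If the process is stopped at a finite order, $f$ lies in the span of finitely many bumps. ∎

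We apply this first to the current fraction of Refs. [1,2].

**Theorem 1.** *Take any two regular fluids, with equal or different densities, temperatures and masses, and any $\varepsilon>0$. Their potentials can be perturbed, with $\|w\|_1<\varepsilon$ and with each $c_s$ changed by less than $\varepsilon$, so that the normalized current spectra have the same moments of all orders at $k_1,\dots,k_M$. The leading small-$k$ coefficients of all the moments agree as well.*

*Proof.* In ordinary units the moments are $k^2v^{2j}\mu_j(k)$, where $v^2$ is $k_BT$ divided by the mass. Run Lemma 2 for both fluids in parallel, with $q=d=0$, no initial perturbation and the same matrix $\Lambda$. At order $j$ choose targets above both thresholds such that
$$n_1v_1^{2j}\,t_j^{(1)}=n_2v_2^{2j}\,t_j^{(2)} .$$
The moments then coincide. By (b), $c_s$ changes as little as we wish when the perturbations are small enough. ∎

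Thus the $\Delta_j(k)$ of the current do not fix even the order of magnitude of $c_s$. Two dilute gases with different $v$ give an unconditional example with an arbitrarily large ratio of sound speeds.

Theorem 1 does not match $S(k)$, and its perturbations, though small, are steep. The next result removes both limitations, so it also covers the density fraction of Refs. [3–5]. It needs one more condition:

**(c)** The first variations of $c_s^2,S(k_0),\dots,S(k_M)$ with respect to $w$, at $w=0$, are linearly independent.

**Theorem 2.** *Let the fluid be regular and satisfy (c). Take any perturbation $w^0$ with $\|w^0\|_1<\delta_0$, for instance $w^0=0$, any integer $q\ge1$ and any $\varepsilon>0$. Then there is an interval of speeds, and for each $c$ in it a perturbation $w_c$ with $\|w_c-w^0\|_{q+1}<\varepsilon$, such that the fluid $u+w_c$ has $c_s=c$ while the data*
$$\mathcal D=\{S(k_l),\ \mu_j(k_l):\ l=0,\dots,M;\ j=1,2,\dots\}$$
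*do not depend on $c$. All these fluids have the same density, temperature and mass.*

*Proof.* Put $\Gamma_0=(c_s^2,S(k_0),\dots,S(k_M))$ and $\Gamma_q=(\Gamma_0,\nu_1,\dots,\nu_q)$.

By (c) and the inverse function theorem, there is a family with $\Gamma_0(w_\theta)=\Gamma_0(0)+\theta$. Apply Lemma 2 to it at the orders $1,\dots,q$ only, using boxes with nonempty interior. This gives a finite-dimensional space $W$ such that the image under $\Gamma_q$ of the ball $\{w\in W:\|w\|_1<\delta_0\}$ has nonempty interior. Enlarge $W$ to contain $w^0$.

On this ball $\Gamma_q$ is analytic. By Sard's theorem its critical values have measure zero, so its Jacobian has full rank at some point. A maximal minor of the Jacobian is then a nonzero analytic function on a convex open set, and it is nonzero on a dense subset. We may thus choose a point $w_*$ of full rank with $\|w_*-w^0\|_{q+1}<\varepsilon/3$.

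The inverse function theorem at $w_*$ gives a new family with
$$\Gamma_q(w_\theta)=\Gamma_q(w_*)+\theta,\qquad\|w_\theta-w_*\|_{q+1}<\varepsilon/3 .$$
Apply Lemma 2 to this family at all orders $j>q$, with $\varepsilon/3$ in place of $\varepsilon$. Keep the targets $t_j$ fixed and take $\tau=(\tau_1,0,\dots,0)$. As $\tau_1$ runs over $[-\theta_0/2,\theta_0/2]$, the value of $c_s^2$ runs over an interval and $\mathcal D$ does not change. ∎

We now verify (c) at low density. In terms of the second virial coefficient $b(T)$, the adiabatic speed is given by $c_s^2=\frac53[1+n(2b+\frac43Tb'+\frac4{15}T^2b'')]+O(n^2)$. Therefore
$$c_s^2=\frac53+\frac n9\int\big[15-e^{-\phi}(15+6\phi+2\phi^2)\big]d^3r+O(n^2).$$
Together with the Mayer series for $S(k)$, this gives
$$\delta c_s^2=\frac n9\int e^{-u}(9+2u+2u^2)\,w\,d^3r+O(n^2),$$
$$\delta S(k)=-n\int e^{-u}\,\frac{\sin kr}{kr}\,w\,d^3r+O(n^2).$$

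Suppose that $\lambda(9+2u+2u^2)+\sum_l\lambda_l\sin(k_lr)/(k_lr)=0$ on $I$, where the $l=0$ function is 1. On $(r_c,r_+)$ we have $u=0$, which forces $\lambda_0=-9\lambda$ and $\lambda_l=0$ for $l\ge1$. It follows that $\lambda u(1+u)=0$ on $I$. Since $u$ is continuous, vanishes at $r_+$ and is not identically zero, $\lambda=0$.

For suitable $M+2$ perturbations the Jacobian is consequently $n^{M+2}[C+O(n)]$ with $C\ne0$. So (c) holds in every sufficiently dilute gas, and **Theorem 2 is unconditional there**. Along an isotherm on which this Jacobian remains analytic in $n$, condition (c) can fail only at isolated densities.

The fluids of Theorem 2 share $c_T$, $c_\infty$ and all relaxation parameters of both fractions at the chosen wave numbers. Any closure built from these quantities predicts the same spectra for all of them, although their ratios of specific heats $\gamma=c_s^2/c_T^2$ differ. Any rule that computes a speed from $\mathcal D$ is correct for at most one member of the family.

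Failure is also the typical case. Suppose that the rule is continuous in $\mathcal D$ for the product topology, as is any continuous formula in finitely many sum rules. The perturbations for which it gives $c_s$ then form a closed subset of the ball $\|w\|_1<\delta_0$ in the $C^\infty$ topology. This subset has no interior, because $w^0$ and $q$ in Theorem 2 are arbitrary. The rule is therefore wrong on an open dense set of potentials.

Further terms of the small-$k$ expansion do not help. The bounds of Lemma 1 survive differentiation in $k$, since $k$ enters only through smooth factors on graphs of bounded size. We may thus replace the values at $k_l$ by the coefficients of $k^{2l}$, $l=0,\dots,M$. Then $\Lambda_{lm}\propto R_m^{2l+4}$ is still invertible. In the dilute gas the corresponding coefficients of $S(k)$ have convergent Mayer series, and the check of (c) is unchanged with $r^{2l}$ in place of $\sin(k_lr)/(k_lr)$.

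The restriction to finitely many wave numbers in Theorem 2 is, however, necessary within any bounded range of $k$. In the dilute gas $g-1$ decays exponentially [13], so $S(k)$ is analytic. Its values on any infinite bounded set determine $g(r)$. By Henderson's uniqueness theorem [16,17], $g(r)$ at given $n$ and $T$ determines the potential, and hence $c_s$. The data thus pass from insufficient at all orders to sufficient at order zero.

Another point concerns liquid densities, where regularity is the usual physical assumption but is not a theorem. In a finite periodic cell it need not be assumed. Take the grand canonical ensemble in a cube of side larger than $2r_+$, and compute $c_s$ from its partition function. That function is a uniformly convergent sum of positive terms, so (a) and (b) follow at every density from stability and Eq. (1).

Only isotropy is lost in the cell, and it was used only to factor out $\Lambda$. For one allowed wave vector along an axis, $\Lambda$ is a positive number. Equation (10) then holds with $G_{jm}$ a positively weighted average of $g$ over the shell. The matching of Theorem 1 therefore holds in such a cell, at any one nonzero wave number, for any two fluids at any density.

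Finally, we note what is not claimed. Throughout, $c_s$ is the thermodynamic speed. Its identification with the slope of the dispersion curve is the standard hydrodynamic statement used in Refs. [2,5], and we do not prove it. We give no estimate of the length of the interval in Theorem 2. A closure may also be a good approximation within a restricted family of potentials.

Schemes that include the energy density [18,19] use information outside $\mathcal D$ and are not affected. The same holds for formulas based on the stress fluctuations of the whole cell at fixed energy [20].

## IV. Conclusion

References [2,5] showed that two low-order continued fractions have a wrong continuum limit. We have shown that the defect lies in the input data, so that no change of order or closure removes it.

For any two regular fluids, arbitrarily small changes of the potentials make all the current sum rules equal, in the long-wavelength limit and at any finite set of wave numbers. Adding the static structure factor does not repair this. Under condition (c), which we proved at low density, a continuous range of adiabatic speeds is compatible with the same $S(k)$ and the same sum rules of all orders. The potentials involved can be arbitrarily close to the reference one, together with any given number of their derivatives.

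A theory that claims the adiabatic speed of sound for fluids in general should therefore state which quantity beyond these data it uses.
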